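# Isomorphic rigidity of modules with C\*-algebra-valued norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips and Weaver proved that a Finsler module over a C\*-algebra with no nonzero commutative ideal is a Hilbert module. We remove their norm axiom and allow their homogeneity axiom to fail by an arbitrary constant factor. Modulo the closure of the union of the subhomogeneous ideals, and modulo no smaller ideal, there is then an equivalent inner product with values in the bidual. A Banach module over a von Neumann algebra with no finite type I summand is therefore isomorphic to a Hilbert module as soon as each of its cyclic submodules is. We also determine the separable algebras for which the bidual can be avoided. In full generality the positive results use the recent solution of Kadison's similarity problem, and we prove a converse implication.

## 1. Introduction

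Modules are complex right modules, and inner products are linear in the second variable. We write $\tilde A$ for $A$ with a unit adjoined. Given a \*-homomorphism $\pi:A\to B$, a *$B$-valued semi-inner product* on an $A$-module is a sesquilinear map with $\langle x,x\rangle\ge0$ and $\langle x,ya\rangle=\langle x,y\rangle\pi(a)$.

Two Banach modules are *$K$-isomorphic* if there is a module isomorphism $T$ with $\|T\|\|T^{-1}\|\le K$. A *cyclic submodule* is one of the form $\overline{x\tilde A}$.

Let $I_n$ be the intersection of the kernels of the irreducible representations of $A$ of dimension greater than $n$, and put
$$J=\overline{\textstyle\bigcup_n I_n}.$$
Thus $I_1$ is the largest commutative ideal, and $J=0$ exactly when $A$ has no nonzero subhomogeneous ideal. For example, $J=0$ for every infinite-dimensional simple algebra.

### Known results

Phillips and Weaver [PW] call $E$ a *Finsler module* if it carries a map $q=\rho^2:E\to A_+$ such that

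- (F1) $x\mapsto\|q(x)\|^{1/2}$ is a complete norm;
- (F2) $q(xa)=a^*q(x)a$.

They prove that $q$ comes from an inner product modulo $I_1$. Together with a pullback decomposition, this is their structure theorem [PW, Theorem 17]. In particular, all Finsler $A$-modules are Hilbert modules if and only if $I_1=0$ [PW, Corollary 18].

To my knowledge this remains the strongest result of its kind. Later work on Finsler modules, such as [ACM], keeps these axioms. The Lance–Blecher theorem [La, Bl] recovers an existing inner product from its norm. Jordan–von Neumann theorems for modules (see [BC] and its references) assume the parallelogram law. All these results start from exact identities.

### New results

**Definition.** Let $K\ge1$. A *$K$-gauge* on an $A$-module $E$ is a map $q:E\to A_+$ such that
$$xa=yb\quad\Longrightarrow\quad a^*q(x)a\le K^2\,b^*q(y)b\qquad(x,y\in E,\ a,b\in A).\tag{1}$$
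A Banach module is *$K$-Finsler* if each cyclic submodule is $K$-isomorphic to a Hilbert $A$-module.

No triangle inequality, continuity or completeness is required of a gauge. By Lemma 1 below, a $1$-gauge is just a map satisfying (F2). Also, each $K$-Finsler module has an associated $K$-gauge, and the $1$-Finsler modules are exactly the Finsler modules.

Let $d(q)$ be the infimum of the $D\ge1$ for which some $A^{**}$-valued semi-inner product satisfies
$$q(x)\le\langle x,x\rangle\le D^2q(x)\qquad(x\in E).$$
For a state $\omega$, let $d_\omega(q)$ be the infimum of the $D\ge1$ for which some scalar Hermitian form $h$ on $E$ satisfies
$$\omega(q(x))\le h(x,x)\le D^2\omega(q(x))\qquad(x\in E).\tag{2}$$
An empty infimum is $\infty$. Let $d_0(q)$ be the supremum of $d_\omega(q)$ over the pure states that do not vanish on $J$, with $d_0(q)=1$ if $J=0$.

**Theorem A.** *There is an absolute constant $c$ such that the following hold for every C\*-algebra $A$ and every $K$-gauge $q$ on an $A$-module.*

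1. *If $K=1$, there is an $A/I_1$-valued semi-inner product with $\langle x,x\rangle=q(x)+I_1$.*
2. *For any $K$, put $\dot q(x)=q(x)+J$. There is an $(A/J)^{**}$-valued semi-inner product with*
$$\dot q(x)\le\langle x,x\rangle\le K^{2c}\dot q(x).$$
3. *$d_0(q)\le d(q)\le\max\{K^2d_0(q),\,K^c\}$.*

*Moreover:*

4. *For every $K>1$ there is a $K$-Finsler $A$-module whose gauge has $d_\omega=\infty$ for every pure state $\omega$ not vanishing on $J$. Hence part 2 fails, with any constant, for every ideal that does not contain $J$.*

Part 1 is the Phillips–Weaver rigidity theorem with (F1) deleted. Parts 2–4 weaken (F2) as well. The optimal ideal jumps from $I_1$ to $J$ as soon as $K>1$, and it does not change after that.

**Corollary.** *Fix $K>1$. Every $K$-gauge over $A$ has $d(q)<\infty$ if and only if $A$ has no nonzero subhomogeneous ideal. In that case $d(q)\le K^c$, and the bidual of every $K$-Finsler module is isomorphic, as an $A$-module, to a Hilbert $A^{**}$-module.*

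For von Neumann algebras, neither the bidual nor a uniform constant is needed.

**Theorem B.** *For a von Neumann algebra $M$ the following are equivalent.*

- *(i) $M$ has no nonzero finite type I summand.*
- *(ii) A Banach $M$-module is isomorphic to a Hilbert $M$-module whenever each of its cyclic submodules is.*

*In this case every $K$-Finsler $M$-module is $K^{c+1}$-isomorphic to a Hilbert $M$-module.*

For separable algebras the bidual can almost never be avoided.

**Theorem C.** *Let $A$ be separable and $K>1$. Every $K$-Finsler $A$-module is isomorphic to a Hilbert $A$-module if and only if $A$ is a $c_0$-sum of algebras $\mathcal K(H_i)$ with all $H_i$ infinite-dimensional.*

### Dependence on the similarity theorem

A unital C\*-algebra has the *similarity property* if each of its bounded unital representations on Hilbert space is similar to a \*-representation. We use the following result.

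**Similarity theorem** (OpenAI [O, Theorem 1.1]). *Every unital C\*-algebra has the similarity property.*

This is a 2026 preprint, which I quote without reproving. It enters only in Theorem A(2),(3), the Corollary, and the positive assertions of Theorem B.

For a given $A$, those statements need only the similarity property of $\tilde A$, if $c$ is allowed to depend on $A$. They are therefore independent of [O] for nuclear algebras [Bu, C2], algebras without tracial states [H], and II$_1$ factors with property $\Gamma$ [C3]. Section 8 shows conversely that Theorem B implies the similarity theorem for normal representations of II$_1$ factors.

## 2. Preliminaries

**Lemma 1.**

*(a) If $b,b'\in A_+$ and $\|a^*ba\|\le\|a^*b'a\|$ for all $a\in\tilde A$, then $b\le b'$.*

*(b) A $K$-gauge satisfies (1) for all $a,b\in\tilde A$. In particular,*
$$K^{-2}a^*q(x)a\le q(xa)\le K^2a^*q(x)a\qquad(a\in\tilde A).\tag{3}$$

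*(c) A Banach module $E$ is $K$-Finsler if and only if there is $q:E\to A_+$ with*
$$\|xa\|^2\le\|a^*q(x)a\|\le K^2\|xa\|^2\qquad(x\in E,\ a\in\tilde A).\tag{4}$$
*Any such $q$ is a $K$-gauge, which we call associated with $E$.*

*(d) If this $E$ has an $A$-valued inner product inducing an equivalent norm, then $C^{-1}q(x)\le\langle x,x\rangle\le Cq(x)$ for some constant $C$.*

*Proof.* (a) Taking $a=(b'+\varepsilon)^{-1/2}$ gives $aba\le1$, so $b\le b'+\varepsilon$.

(b) Replace $a,b$ by $ae_\lambda,be_\lambda$ for an approximate unit $(e_\lambda)$, and take norm limits.

(c) Given an isomorphism $T$ of $\overline{x\tilde A}$ onto a Hilbert module with $\|T^{-1}\|\le1$ and $\|T\|\le K$, put $q(x)=\langle Tx,Tx\rangle$. Conversely, (4) says that $xa\mapsto q(x)^{1/2}a$ extends to a $K$-isomorphism onto a closed right ideal. If $xa=yb$, then for $e\in\tilde A$,
$$\|e^*a^*q(x)ae\|\le K^2\|ybe\|^2\le K^2\|e^*b^*q(y)be\|.$$
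So (a) gives (1).

(d) Apply (a) and (4) to $\|a^*\langle x,x\rangle a\|=\|\langle xa,xa\rangle\|$. ∎

A unital representation $u$ of a C\*-algebra is similar to a \*-representation if and only if it is completely bounded. The least condition number $\|S\|\|S^{-1}\|$ of such a similarity is attained and equals $\|u\|_{cb}$ [H, Pa]. The following estimate is essentially due to Pisier [Pi, §4]. We include a proof because we need it without a multiplicative constant.

**Lemma 2.** *If $B$ has the similarity property, there is $s<\infty$ such that $\|u\|_{cb}\le\|u\|^s$ for all bounded unital representations $u$ of $B$. One $s$ serves for any class of such algebras that is closed under countable products.*

*Proof.* Let $s$ be the supremum of $\|w\|_{cb}$ over unital representations with $\|w\|\le2$. Taking direct sums shows that $s<\infty$, both for one algebra and for such a class.

By polar decomposition, write $u=e^{-R}\pi(\cdot)e^R$, where $\pi$ is a \*-representation, $R=R^*$, and $\|e^R\|\|e^{-R}\|=\|u\|_{cb}$. For a unitary $v$ and $0\le t\le1$, the three lines theorem gives
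$$\|e^{-tR}\pi(v)e^{tR}\pi(v)^*\|\le\|u\|^t.$$
Expanding at $t=0$ yields $\pi(v)R\pi(v)^*-R\le\log\|u\|$. Using $v^*$ as well, we obtain $\|[\pi(v),R]\|\le\log\|u\|$. By the Russo–Dye theorem, $\delta=[\pi(\cdot),R]$ has norm at most $\log\|u\|$.

If $\delta\ne0$, the representation $\begin{pmatrix}\pi&\delta/\|\delta\|\\0&\pi\end{pmatrix}$ has norm at most $2$. Hence $\|\delta\|_{cb}\le s\log\|u\|$. The distance formula $\|\delta\|_{cb}=2\operatorname{dist}(R,\pi(B)')$ of Arveson and Christensen [C1] gives a self-adjoint $R'\in\pi(B)'$ with $2\|R-R'\|\le s\log\|u\|$.

The operator $(e^{-tR'}e^{tR})e^{(1-t)R}$ also conjugates $u$ to $\pi$. Therefore
$$\|u\|_{cb}\le\bigl(1+2t\|R-R'\|+O(t^2)\bigr)\|u\|_{cb}^{1-t}.$$
Take logarithms, divide by $t$, and let $t\downarrow0$. ∎

We call such an $s$ an *exponent* for $B$. It is also an exponent for quotients of $B$ and, by transposition, for $B^{op}$.

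## 3. Scalar forms

Fix a $K$-gauge $q$ on $E$. Let $\mathcal Q$ be the weak\* compact set of positive functionals on $A$ of norm at most one. For a linear subspace $W\subset E$, let $\mathcal C(W,D)$ be the set of $\omega\in\mathcal Q$ for which some Hermitian form on $W$ satisfies (2) on $W$.

**Lemma 3.** *The set $\mathcal C(W,D)$ is convex and weak\* closed. Moreover, $\mathcal C(E,D)=\bigcap_W\mathcal C(W,D)$, where $W$ runs over the finite-dimensional subspaces.*

*Proof.* Convexity is clear. A form satisfying (2) is positive, so
$$|h(x,y)|\le D^2\|q(x)\|^{1/2}\|q(y)\|^{1/2}.$$
We may therefore take pointwise limits of such forms along ultrafilters. This gives the other two assertions. ∎

We also use a standard consequence of the Hahn–Banach theorem.

> **(∗)** Let $\mathcal F$ be a family of irreducible representations with joint kernel $I$. Every state vanishing on $I$ lies in the weak\* closed convex hull of $0$ and the vector states of $\mathcal F$.

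Indeed, for such a state $\varphi$ and $a=a^*$ we have $\varphi(a)\le\|a_++I\|=\sup_{\pi\in\mathcal F}\|\pi(a_+)\|$. The right side is the supremum of $a$ on that hull.

The next lemma extends the two-vector argument of [PW, Lemmas 14 and 15].

**Lemma 4.** *If $\dim W\le n+1$, every state vanishing on $I_n$ lies in $\mathcal C(W,K^2)$. Consequently every state vanishing on $J$ lies in $\mathcal C(E,K^2)$.*

*Proof.* Let $x_1,\dots,x_m$ be a basis of $W$. By Lemma 3 and (∗), it suffices to treat a vector state $\omega=(\xi\mid\pi(\cdot)\xi)$, where $\pi$ is irreducible on a space $H$ of dimension at least $m$.

Choose a projection $P$ of rank $m$ with $P\xi=\xi$. Identify $B(PH)$ with $M_m$ so that $e_{11}\xi=\xi$. By Kadison's transitivity theorem, the C\*-algebra $B=\{a\in A:\pi(a)P=P\pi(a)\}$ maps onto $M_m$ by restriction.

The cone $C_0((0,1],M_m)$ is projective: its \*-homomorphisms lift through surjective \*-homomorphisms [Lo, Theorem 10.2.1]. So evaluation at $1$ lifts to a \*-homomorphism $\psi$ into $B$. Put $a_i=\psi(t\otimes e_{i1})$ and $e=\psi(t^2\otimes e_{11})$. Then
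$$a_i^*a_j=\delta_{ij}e,\qquad\pi(e)\xi=\xi.$$

Let $z=\sum_i x_ia_i^*$. For $x=\sum_i\lambda_ix_i$ put $a_x=\sum_i\lambda_ia_i$, so that $za_x=xe$. Apply (1) to this identity in both directions. Since $\omega(eq(x)e)=\omega(q(x))$, we get
$$\omega(q(x))\le K^2\omega(a_x^*q(z)a_x)\le K^4\omega(q(x)).$$
Thus $h(x,y)=K^2\omega(a_x^*q(z)a_y)$ is as required. The last assertion follows from Lemma 3. ∎

**Proof of Theorem A(1).** Let $K=1$ and let $\varphi$ be a state vanishing on $I_1$. By Lemma 4, $(\varphi\circ q)^{1/2}$ is a Hilbertian seminorm on every subspace of dimension at most two. It is therefore a seminorm on $E$ satisfying the parallelogram law.

States separate the points of $A/I_1$. So the Jordan–von Neumann theorem shows that
$$\langle x,y\rangle=\tfrac14\sum_{k=0}^3i^kq(y+i^kx)+I_1$$
is sesquilinear, with $\langle x,x\rangle=q(x)+I_1$. By (3), $\langle xa,ya\rangle=a^*\langle x,y\rangle a$ for $a\in\tilde A$. Polarizing in $a$ gives $\langle xa,yb\rangle=a^*\langle x,y\rangle b$ for all $a,b\in\tilde A$. ∎

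## 4. From scalar forms to module inner products

The forms just obtained need not respect the module structure. We correct this using the commutant, in the spirit of Rieffel's correspondence between Hilbert modules and \*-representations of the commutant [R].

**Proposition 5.** *Let $\varphi\in\mathcal C(E,D)$ be a state with GNS triple $(\pi,H,\Omega)$, and put $N=\pi(A)'$. There is a $\pi(A)''$-valued semi-inner product with*
$$\pi(q(x))\le\langle x,x\rangle\le C^2\pi(q(x))$$
*in each of the following cases.*

*(a) $N$ is commutative, and $C=K^2D$.*

*(b) $N$ has a weakly dense unital C\*-subalgebra $B$ with exponent $s$, and $C=K^2D(KD)^s$.*

*Proof.* Extend $\pi$ unitally to $\tilde A$. Take a form $h$ satisfying (2) for $\varphi$. Let $L$ be the Hilbert space obtained from $(E,h)$, and write $[x]$ for the class of $x$.

By (2) and (3), the formula $T_x\pi(a)\Omega=[xa]$, for $a\in\tilde A$, defines a bounded operator $T_x:H\to L$ with
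$$K^{-2}\pi(q(x))\le T_x^*T_x\le K^2D^2\pi(q(x)).\tag{5}$$
The map $x\mapsto T_x$ is linear, and $T_{xa}=T_x\pi(a)$.

Any $b\in N$ commutes with $\pi(q(x))^{1/2}$, so
$$\|T_xb\Omega\|\le KD\|b\|\,\varphi(q(x))^{1/2}\le KD\|b\|\,\|[x]\|.$$
Hence $\theta(b)[x]=T_xb\Omega$ defines a linear map $\theta:N\to B(L)$ of norm at most $KD$. We have
$$\theta(b)T_x\pi(a)\Omega=T_{xa}b\Omega=T_xb\pi(a)\Omega,$$
so $\theta(b)T_x=T_xb$. The ranges of the $T_x$ span a dense subspace of $L$. It follows that $\theta$ is a unital homomorphism.

In case (b), choose $S$ with $\|S^{-1}\|\le1$ and $\|S\|\le(KD)^s$ such that $S\theta(\cdot)S^{-1}$ is a \*-representation of $B$. Each $ST_x$ then intertwines two \*-representations of $B$. Therefore
$$\langle x,y\rangle=K^2(ST_x)^*(ST_y)$$
lies in $B'=\pi(A)''$, and (5) gives the bounds.

In case (a), let $\langle x,y\rangle$ be the average of $K^2v^*T_x^*T_yv$ with respect to an invariant mean on the abelian group of unitaries $v\in N$. This average lies in $N'$. The module identity and the bounds (5) survive averaging, because each $v$ commutes with $\pi(A)$. ∎

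**Proof of Theorem A(2),(3).** For a state $\varphi$ with central support $z_\varphi\in A^{**}$, identify $\pi_\varphi(A)''$ with $z_\varphi A^{**}$. Call $\varphi$ *$C$-good* if the conclusion of Proposition 5 holds with constant $C$.

Let $p$ be a central projection, and suppose that every nonzero central $p'\le p$ supports a $C$-good state. By Zorn's lemma, $p$ is an orthogonal sum of central supports of $C$-good states. The direct sum of the corresponding semi-inner products takes values in $pA^{**}$ and satisfies
$$pq(x)\le\langle x,x\rangle\le C^2pq(x).$$
We apply this to $p=1-z$ and $p=z$, where $zA^{**}=J^{**}$ and $(1-z)A^{**}=(A/J)^{**}$.

*The summand $1-z$.* Properly infinite von Neumann algebras have the similarity property [H, Proposition 1.8]. By Lemma 2 they have a common exponent. Let $s$ be an exponent for all of them and for $\tilde A$. By the similarity theorem and Lemma 2, $s$ can be chosen independently of $A$. Put $c=4+3s$.

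Let $0\ne p'\le1-z$ be central. Every state supported by $p'$ vanishes on $J$, so it lies in $\mathcal C(E,K^2)$ by Lemma 4. There are two cases.

- If $p'A^{**}$ is not properly infinite, it has a normal tracial state $\varphi$. Right multiplication by $\tilde A$ gives a weakly dense unital C\*-subalgebra of $\pi_\varphi(A)'$. This subalgebra is a quotient of $\tilde A^{op}$, so it has exponent $s$.

- If $p'A^{**}$ is properly infinite, choose $v_1,v_2,\ldots$ in it with $v_k^*v_l=\delta_{kl}p'$, and a state $\psi$ supported by $p'$. The unit vector $\sum_k2^{-k/2}\pi_\psi(v_k)\Omega_\psi\otimes\delta_k$ is cyclic for $\pi_\psi\otimes1$ on $H_\psi\otimes\ell_2$, as one sees by applying the $v_k^*$. Its state $\varphi$ is supported by $p'$. The commutant $\pi_\varphi(A)'$ is properly infinite, so it has exponent $s$.

In both cases Proposition 5(b), with $D=K^2$, shows that $\varphi$ is $K^c$-good. This proves part 2.

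*The summand $z$.* Assume $d_0(q)<D<\infty$. Let $I$ be the joint kernel of the irreducible representations that do not vanish on $J$. Then $I\cap J=0$, so $Iz=0$. By (∗) and Lemma 3, every state supported by $z$ lies in $\mathcal C(E,D)$.

Every irreducible representation of $J$ is nonzero on some $I_n$, and so is finite-dimensional. Thus $J^{**}$ is of type I. Each nonzero central $p'\le z$ therefore supports a normal state $\varphi$ whose support projection $e$ is abelian. The commutant $\pi_\varphi(A)'$ is anti-isomorphic to $eA^{**}e$, hence commutative. By Proposition 5(a), $\varphi$ is $K^2D$-good.

Adding the two summands gives $d(q)\le\max\{K^2d_0(q),K^c\}$. Finally, composing an $A^{**}$-valued semi-inner product with a state shows that $d_0(q)\le d(q)$. ∎

## 5. The ideal $J$ is optimal

We construct a module version of the twisted Hilbert space of Kalton and Peck [KP]. We repeatedly use the elementary inequality
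$$\sqrt t\,|\log(t/\ell)|\le\sqrt\ell\qquad(0\le t\le\ell),\tag{6}$$
where the left side is read as $0$ when $t=0$.

### The Kalton–Peck norm

For a Hilbert space $H$ and $v=(v_i)\in H^m$, put
$$(\Gamma v)_i=v_i\log\bigl(\|v_i\|^2/\|v\|^2\bigr),$$
with value $0$ when $v_i=0$. The map $\Gamma$ is homogeneous, and $\|\Gamma v\|\le\sqrt m\|v\|$ by (6). For unit vectors $v,w$, (6) also gives
$$|(w\mid\Gamma v)-(\Gamma w\mid v)|\le\sum_i\max\{\|v_i\|^2,\|w_i\|^2\}\le2.$$

For $\varepsilon>0$ define a seminorm on $H^m\oplus H^m$ by
$$N_\varepsilon(u,v)=\sup_{\|w\|=1}|(w\mid u)-\varepsilon(\Gamma w\mid v)|.$$
The preceding estimate shows that
$$\bigl|N_\varepsilon(u,v)-\|u-\varepsilon\Gamma v\|\bigr|\le2\varepsilon\|v\|.\tag{7}$$
Hence
$$\|(u,v)\|_\varepsilon=\bigl(N_\varepsilon(u,v)^2+\|v\|^2\bigr)^{1/2}$$
is a norm. It is equivalent to the Hilbert norm, with constants depending only on $m$ and $\varepsilon$.

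### Realizing $\Gamma$ inside a C\*-algebra

For $x=(x_i)\in I^m$, write $|x|^2=\sum_i x_i^*x_i$ and $\pi(x)\xi=(\pi(x_i)\xi)_i$. The point of the next lemma is that its constant does not depend on $m$.

**Lemma 6.** *For every C\*-algebra $I$ there is a map $\Phi:I^m\to I^m$ such that*
$$\|\pi(\Phi x)\xi-\Gamma(\pi(x)\xi)\|\le3n\|\pi(x)\xi\|$$
*for every \*-representation $\pi$ of dimension at most $n$ and every vector $\xi$.*

*Proof.* Put $F(y)=\lim_{\eta\downarrow0}y\log(y^*y+\eta)$. The limit is uniform in $y$, since $\sqrt t\log(1+\eta/t)\le\sqrt\eta$. So $F:I\to I$ is continuous and commutes with \*-homomorphisms. By (6),
$$\|F(y)-y\log\ell\|\le\sqrt\ell\qquad\text{if }\ell>0\text{ and }\|y\|^2\le\ell.\tag{8}$$

Let $g=|x|^2$ and define
$$(\Phi x)_i=\int_0^\infty F\bigl(x_i(g+t)^{-1/2}\bigr)\,g(g+t)^{-3/2}\,dt.$$
By (8) with $\ell=1$, the integrand has norm at most $\min\{t^{-1/2},\|g\|t^{-3/2}\}$. So the integral converges in $I$.

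Now apply $\pi$ and omit it from the notation. Coordinates with $x_i=0$ contribute nothing, so discard them. Put $\ell_i=\|x_ig^{-1/2}\|^2>0$, where the inverse is taken on the support of $g$. Then
$$\sum_i\ell_i\le\sum_i\operatorname{Tr}(g^{-1/2}x_i^*x_ig^{-1/2})\le n.$$
We compare both $(\Phi x)\xi$ and $\Gamma(x\xi)$ with the vector $\Lambda=((\log\ell_i)x_i\xi)_i$.

We have $\|x_i(g+t)^{-1/2}\|^2\le\ell_i$ and $\int_0^\infty x_ig(g+t)^{-2}\,dt=x_i$. Let $\mu_k$ be the eigenvalues of $g$, and let $\xi_k$ be the coordinates of $\xi$ in an orthonormal eigenbasis. By (8),
$$\begin{aligned}\|(\Phi x)_i\xi-\Lambda_i\|&\le\sqrt{\ell_i}\int_0^\infty\|g(g+t)^{-3/2}\xi\|\,dt\\&\le2\sqrt{\ell_i}\sum_k\sqrt{\mu_k}\,|\xi_k|\le2\sqrt{n\ell_i}\,\|x\xi\|.\end{aligned}$$
Thus $\|(\Phi x)\xi-\Lambda\|\le2n\|x\xi\|$.

Also $\|x_i\xi\|^2\le\ell_i\|x\xi\|^2$, so (6) gives $\|\Gamma(x\xi)_i-\Lambda_i\|\le\sqrt{\ell_i}\|x\xi\|$. Thus $\|\Gamma(x\xi)-\Lambda\|\le\sqrt n\|x\xi\|$. Add the two estimates. ∎

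**Proof of Theorem A(4).** Put $\varepsilon_n=(\sqrt K-1)/(5n)$ and $E_{n,m}=(I_n)^m\oplus(I_n)^m$. For $z=(y,x)\in E_{n,m}$ define
$$q_{n,m}(z)=K\bigl(|y-\varepsilon_n\Phi x|^2+|x|^2\bigr)\in A_+.$$
We claim that for every irreducible representation $\pi$ of $A$ and every vector $\xi$,
$$\|\pi(z)\xi\|_{\varepsilon_n}^2\le(\xi\mid\pi(q_{n,m}(z))\xi)\le K^2\|\pi(z)\xi\|_{\varepsilon_n}^2.\tag{9}$$

If $\dim\pi>n$, all three terms vanish. Otherwise consider the two numbers $\|\pi(z)\xi\|_{\varepsilon_n}$ and $K^{-1/2}(\xi\mid\pi(q_{n,m}(z))\xi)^{1/2}$. Both are at least $\|\pi(x)\xi\|$. By (7) and Lemma 6, they differ by at most
$$(3n+2)\varepsilon_n\|\pi(x)\xi\|\le(\sqrt K-1)\|\pi(x)\xi\|.$$
So each is at most $\sqrt K$ times the other, which is (9).

Let $E$ be the completion of the algebraic direct sum of all the $E_{n,m}$ in the norm
$$\|z\|^2=\sup_{\pi,\ \|\xi\|=1}\ \sum_{n,m}\|\pi(z_{n,m})\xi\|_{\varepsilon_n}^2,$$
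where $\pi$ is irreducible. This is a Banach $A$-module. Each $E_{n,m}$ is complete, and the projections onto sets of coordinates are contractive. So each $z\in E$ is a family of elements $z_{n,m}\in E_{n,m}$ whose tails tend to zero.

By (9), the sum $q(z)=\sum q_{n,m}(z_{n,m})$ converges in $A$. Applying (9) to $\pi(a)\xi$, summing, and taking suprema gives (4). Thus $E$ is $K$-Finsler.

Let $\omega=(\xi\mid\pi(\cdot)\xi)$ be a pure state not vanishing on $J$. Choose $n$ and $a\in I_n$ with $\|\pi(a)\xi\|=1$. For $1\le i\le m$, let $z_i=(0,x^{(i)})\in E_{n,m}$, where $x^{(i)}$ has $a$ in position $i$ and zeros elsewhere.

The map $\Gamma$ vanishes on vectors with one nonzero coordinate. It multiplies by $-\log m$ those vectors whose coordinates all have the same norm. So for $m\ge8$ and all choices of signs, (7) and (9) give
$$\omega(q(z_i))\le K^2(1+4\varepsilon_n^2),\qquad\omega\Bigl(q\Bigl(\sum_i\pm z_i\Bigr)\Bigr)\ge\varepsilon_n^2m(\log m-2)^2.$$
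If $h$ satisfied (2), averaging $h(\sum\pm z_i,\sum\pm z_i)$ over the signs would give
$$\varepsilon_n^2(\log m-2)^2\le D^2K^2(1+4\varepsilon_n^2)$$
for all $m\geq 8$. This is impossible, so $d_\omega(q)=\infty$.

Finally, an ideal that does not contain $J$ is annihilated by some such $\omega$. This gives the last assertion. ∎

**Proof of the Corollary.** Only the assertion about biduals remains. Let $E$ be $K$-Finsler, and suppose $q(x)\le\langle x,x\rangle\le D^2q(x)$ with values in $A^{**}$. Let $A^{**}$ act on the space $H$ of the universal representation.

The form $(x\otimes\xi\mid y\otimes\eta)=(\xi\mid\langle x,y\rangle\eta)$ on $E\odot H$ is positive, as one checks on each cyclic summand of $H$. It gives a Hilbert space $L$ and operators $T_x\xi=x\otimes\xi$, with $T_x^*T_y=\langle x,y\rangle$ and $T_{xa}=T_xa$.

Let $X$ be the weak\* closure of $\{T_x:x\in E\}$ in $B(H,L)$. Then $XA^{**}\subset X$ and $X^*X\subset A^{**}$, so $X$ is a Hilbert $A^{**}$-module. The restriction map $r:X_*\to E^*$ is bounded and injective. It suffices to prove that $r$ is onto. For then $r^*:E^{**}\to X$ is an isomorphism, and it is $A$-linear because it is a weak\* continuous extension of $T$.

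Let $f\in E^*$ have norm at most one. If $\sum|\lambda_i|^2=1$, then
$$\Bigl\|\sum\lambda_iy_i\Bigr\|^2\le\Bigl\|\sum\lambda_iT_{y_i}\Bigr\|^2\le\Bigl\|\sum T_{y_i}^*T_{y_i}\Bigr\|.$$
Taking $y_i=t_i^{1/2}x_i$ with $t_i\ge0$ gives
$$\sum t_i|f(x_i)|^2\le D^2\max_{\varphi\in\mathcal Q}\sum t_i\varphi(q(x_i)).$$
By the minimax theorem, a single $\varphi\in\mathcal Q$ satisfies $|f(x)|^2\le D^2\varphi(q(x))$ for all $x$. If $\xi\in H$ represents $\varphi$, then $|f(x)|\le D\|T_x\xi\|$. Hence $f(x)=(\eta\mid T_x\xi)$ for some $\eta\in L$, and $f$ is in the range of $r$. ∎

## 6. Von Neumann algebras

**Proof of Theorem B.** Condition (i) is equivalent to $J=0$. Indeed, a summand of type I$_n$ is contained in the ideal $I_n$. Conversely, the weak closure of the ideal $I_n$ is a summand of $M$ and a normal quotient of the finite type I algebra $I_n^{**}$. So (ii) implies (i), by Theorem A(4) and Lemma 1(d).

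Assume (i), and first let $E$ be $K$-Finsler. Compose the semi-inner product of Theorem A(2) with the canonical \*-homomorphism $M^{**}\to M$, which is the identity on $M$. By (4), the resulting $M$-valued inner product satisfies
$$\|x\|^2\le\|\langle x,x\rangle\|\le K^{2c+2}\|x\|^2.$$
This proves the last assertion of the theorem.

Now suppose only that each cyclic submodule of $E$ is isomorphic to a Hilbert module. Then $x1_M=x$ for all $x$. Let $k(x)<\infty$ be the infimum of the $K$ for which $\overline{xM}$ is $K$-isomorphic to a Hilbert module. Closed submodules of Hilbert modules are Hilbert modules, so $k(xa)\le k(x)$.

By (i), the identity can be halved repeatedly. This gives orthogonal projections $p_1,p_2,\dots$ such that $1$ is a sum of $2^n$ orthogonal projections equivalent to $p_n$.

We claim that $k$ is bounded on some $Ep_n$. Otherwise choose $x_n\in Ep_n$ with $k(x_n)>n$, scaled so that $\|x_n\|\le2^{-n}$. Then $x=\sum x_n$ satisfies $xp_n=x_n$. So $k(x)>n$ for all $n$, a contradiction.

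Fix $p=p_n$ and $K$ with $k<K$ on $Ep$. For $x\in Ep$, an element $q(x)$ satisfying (4) lies in $pMp$, as one sees by taking $a=1-p$. So $Ep$ is a $K$-Finsler $pMp$-module. Since $M\cong M_{2^n}(pMp)$, the algebra $pMp$ satisfies (i), and it inherits the similarity property from $M$. By the case already proved, $Ep$ has a $pMp$-valued inner product $\langle\cdot,\cdot\rangle_0$ inducing an equivalent norm.

Choose $v_1,\dots,v_{2^n}$ with $v_i^*v_j=\delta_{ij}p$ and $\sum v_iv_i^*=1$. Put
$$\langle x,y\rangle=\sum_{i,j}v_i\langle xv_i,yv_j\rangle_0\,v_j^*.$$
This form is positive because Gram matrices are positive. It is $M$-linear in $y$ because $yav_j=\sum_l(yv_l)(v_l^*av_j)$. Finally, both $\|\langle x,x\rangle\|^{1/2}$ and $\|x\|$ are equivalent to $\max_i\|xv_i\|$. This proves (ii). ∎

## 7. Separable algebras

**Proof of Theorem C.** Suppose $A=\bigoplus\mathcal K(H_i)$ with all $H_i$ infinite-dimensional. Then $A$ is nuclear, $J=0$, and $A$ is an ideal in $A^{**}$. In Theorem A(2), the bound $0\le\langle x,x\rangle\le K^{2c}q(x)$ forces $\langle x,x\rangle\in A$. By polarization, the inner product is $A$-valued.

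For the converse, Theorem A(4) and Lemma 1(d) supply a counterexample if $J\ne0$. It remains to construct one when $A$ is not a $c_0$-sum of algebras $\mathcal K(H_i)$. Such an $A$ contains a commutative C\*-subalgebra $C_0(X)$ with $X$ not discrete [D, 4.7.20].

Since $X$ is metrizable, it has a nontrivial convergent sequence. Its terms have disjoint neighbourhoods inside one compact set. We thus obtain positive norm-one elements $e,f_n,g_n\in C_0(X)$, for $n\ge0$, with
$$g_ng_m=0\quad(n\ne m),\qquad eg_n=g_n,\qquad g_nf_n=f_n.$$
Choose states $\omega_n$ of $A$ with $\omega_n(f_n)=1$. Then $\omega_n(f_naf_n)=\omega_n(a)$ for all $a\in A$. By separability, we may pass to a subsequence so that $\omega_n(a)$ converges for every $a\in A$. Put
$$r=\Bigl(e^2-\sum_n g_n^2\Bigr)^{1/2}\in A^{**},$$
so that $rf_n=0$.

*The module.* Let $\mathcal T$ be the set of finite binary strings. Let $\mathcal B$ be the set of infinite binary sequences $\alpha=(\alpha_0,\alpha_1,\dots)$, and write $\alpha|n=(\alpha_0,\dots,\alpha_{n-1})$. We work in the Hilbert $A^{**}$-module of columns $(b_t)_{t\in\mathcal T\sqcup\mathcal B}$ for which $\sum b_t^*b_t$ is bounded. Denote its standard vectors by $\delta_t$, and define, coordinatewise,
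$$x_\alpha=\delta_\alpha r+\sum_nK^{\alpha_n}\delta_{\alpha|n}g_n,\qquad y_\alpha=\delta_\alpha r+\sum_n\delta_{\alpha|n}g_n.$$

Let $E_0$ consist of the finitely supported columns on $\mathcal T$ with entries in $A$. Let $E$ be the closed $A$-submodule generated by $E_0$ and the $x_\alpha$. Let $G$ be the one generated by $E_0$ and the $y_\alpha$.

We have $\langle y_\alpha,y_\alpha\rangle=e^2$, and distinct branches share only finitely many nodes. So all inner products in $G$ lie in $A$, and $G$ is a Hilbert $A$-module.

*$E$ is $K$-Finsler.* Any cyclic submodule lies in the closed submodule $E'$ generated by $E_0$ and countably many $x_\alpha$. Choose inductively pairwise disjoint tails of these countably many branches. Let $\Delta$ be the diagonal operator equal to $K^{-\alpha_n}$ at the nodes $\alpha|n$ of the chosen tails, and equal to $1$ elsewhere.

Then $\|\Delta\|\|\Delta^{-1}\|\le K$ and $\Delta E_0=E_0$. Also $\Delta x_\alpha\in y_\alpha+E_0$ for the chosen $\alpha$. So $E'$ is $K$-isomorphic to a closed submodule of $G$.

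*$E$ is not isomorphic to a Hilbert $A$-module.* Suppose $[\cdot,\cdot]$ is an $A$-valued inner product on $E$ inducing an equivalent norm. For a string $t$ of length $n$, put
$$w(t)=\omega_n([\delta_tf_n,\delta_tf_n]).$$
By Lemma 1(a), $[\delta_tf_n,\delta_tf_n]\ge\eta f_n^2$ for a constant $\eta>0$ independent of $t$. Hence $w\ge\eta$. Since $x_\alpha f_n=K^{\alpha_n}\delta_{\alpha|n}f_n$, we have
$$\omega_n([x_\alpha,x_\alpha])=K^{2\alpha_n}w(\alpha|n).$$

Once $\alpha|n$ is fixed, the two possible values of the right side differ by at least $\eta(K^2-1)$. We can therefore choose $\alpha$ recursively so that consecutive terms differ by at least $\eta(K^2-1)/2$. But the left side converges, because $[x_\alpha,x_\alpha]\in A$. This is a contradiction. ∎

## 8. Rigidity implies similarity

We use Haagerup's theorem [H]: a bounded unital representation $u$ with a cyclic vector is similar to a \*-representation, with condition number bounded in terms of $\|u\|$ alone.

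**Proposition 7.** *Let $N\subset B(H)$ be a von Neumann algebra with a cyclic and separating vector $\Omega$, and let $M=N'$. Suppose that, for every $K$, each $K$-Finsler $M$-module is isomorphic to a Hilbert $M$-module. Then every bounded, $\sigma$-weakly continuous, unital homomorphism $u:N\to B(L)$ is similar to a \*-homomorphism.*

*Proof.* Let
$$E=\{x\in B(H,L):xb=u(b)x\text{ for all }b\in N\}.$$
This is a Banach right $M$-module in the operator norm.

For $x\in E$, the invariant subspace $\overline{xH}$ has the cyclic vector $x\Omega$. Haagerup's theorem gives a similarity $S$ on this subspace with $\|S^{-1}\|\le1$ and $\|S\|\le K$, where $K$ depends only on $\|u\|$. Then $q(x)=(Sx)^*(Sx)$ lies in $M$, and
$$x^*x\le q(x)\le K^2x^*x.$$
So $E$ is $K$-Finsler. By the hypothesis and Lemma 1(d), $E$ has an $M$-valued inner product with $C^{-1}x^*x\le\langle x,x\rangle\le Cx^*x$.

Every cyclic subrepresentation of $u$ is similar to a normal cyclic \*-representation. The latter embeds in $H$, because $N$ is in standard form. Hence every vector of $L$ lies in the range of some $x\in E$. Since $M\Omega$ is dense in $H$, the subspace $E\Omega$ is dense in $L$.

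The formula $(x\Omega\mid y\Omega)'=(\Omega\mid\langle x,y\rangle\Omega)$ therefore extends to an equivalent inner product on $L$. We have $(x\xi\mid y\eta)'=(\xi\mid\langle x,y\rangle\eta)$ for $\xi,\eta\in M\Omega$, and hence for all $\xi,\eta\in H$. For $b\in N$ it follows that
$$(u(b)x\xi\mid y\eta)'=(b\xi\mid\langle x,y\rangle\eta)=(\xi\mid\langle x,y\rangle b^*\eta)=(x\xi\mid u(b^*)y\eta)'.$$
So $u$ is a \*-homomorphism for the new inner product. ∎

Two questions are not settled here. One is the best value of $c$. The other arises because the module in Section 7 is nonseparable: for which separable $A$ is every *separable* $K$-Finsler module isomorphic to a Hilbert $A$-module?

## References

[ACM] M. Amyari, M. Chakoshi, M. S. Moslehian, *Quasi-representations of Finsler modules over C\*-algebras*, arXiv:1201.0325.

[BC] C. Bender, D. Chakrabarti, *Polarization identities*, arXiv:2204.12014.

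[Bl] D. P. Blecher, *A new approach to Hilbert C\*-modules*, Math. Ann. 307 (1997).

[Bu] J. W. Bunce, *The similarity problem for representations of C\*-algebras*, Proc. Amer. Math. Soc. 81 (1981).

[C1] E. Christensen, *Perturbations of operator algebras II*, Indiana Univ. Math. J. 26 (1977).

[C2] E. Christensen, *On non self-adjoint representations of C\*-algebras*, Amer. J. Math. 103 (1981).

[C3] E. Christensen, *Similarities of II$_1$ factors with property $\Gamma$*, J. Operator Theory 15 (1986).

[D] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[H] U. Haagerup, *Solution of the similarity problem for cyclic representations of C\*-algebras*, Ann. of Math. 118 (1983).

[KP] N. J. Kalton, N. T. Peck, *Twisted sums of sequence spaces and the three space problem*, Trans. Amer. Math. Soc. 255 (1979).

[La] E. C. Lance, *Unitary operators on Hilbert C\*-modules*, Bull. London Math. Soc. 26 (1994).

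[Lo] T. A. Loring, *Lifting Solutions to Perturbing Problems in C\*-algebras*, Fields Institute Monographs 8, 1997.

[O] OpenAI, *Kadison's similarity theorem through uniform derivation estimates*, preprint, 23 September 2026, github.com/openai/math.

[Pa] V. I. Paulsen, *Completely bounded homomorphisms of operator algebras*, Proc. Amer. Math. Soc. 92 (1984).

[PW] N. C. Phillips, N. Weaver, *Modules with norms which take values in a C\*-algebra*, Pacific J. Math. 185 (1998), 163–181; arXiv:funct-an/9612005.

[Pi] G. Pisier, *The similarity degree of an operator algebra*, St. Petersburg Math. J. 10 (1999).

[R] M. A. Rieffel, *Morita equivalence for C\*-algebras and W\*-algebras*, J. Pure Appl. Algebra 5 (1974).
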